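\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The Kato square root problem for Sturm--Liouville operators with arbitrary sectorial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato's square root problem is solved for the expression $w^{-1}[-(py')'+qy]$ whenever $p$, $q$ and $w$ take their values in a sector $|\arg\zeta|\le\vartheta<\pi/2$ and $1/p,q,w$ are locally integrable. The domain of the square root is the weighted Sobolev space which occurs in the Titchmarsh--Weyl--Sims classification, and the constants depend on $\vartheta$ alone. No ellipticity, doubling or Muckenhoupt condition is needed. The proof rests on a second theorem, valid on any $\sigma$-finite measure space: an operator whose form is comparable with a Dirichlet form retains a bounded holomorphic functional calculus when it is divided by a bounded, strictly accretive function.
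\end{abstract}

\section{Introduction}

In \cite{BMEP} Brown, McCormack, Evans and Plum carried the limit-point, limit-circle theory of Weyl and Sims \cite{Sims} over to the equation
\begin{equation}\label{1.1}
M[y]:=\frac1w\,[-(py')'+qy]=\lambda y
\end{equation}
with $p,q$ complex, $w>0$ and $1/p,q,w$ locally integrable. Their hypothesis is that the closed convex hull $Q$ of the numbers $q(x)/w(x)+rp(x)$, $r>0$, lies in a half-plane $\re[e^{i\eta}(\zeta-K)]\ge0$. They construct an $m$-function and quasi-m-accretive realisations of $M$, and they point out that the classification is governed by a weighted Sobolev space, defined by
\begin{equation}\label{1.2}
\int_a^b\re\bigl[e^{i\eta}\bigl(p|y'|^2+(q-Kw)|y|^2\bigr)\bigr]dx+\int_a^b|y|^2w\,dx<\infty .
\end{equation}
For real coefficients with $p>0$ and $q/w$ bounded below, the spectral theorem identifies this space (for $\eta=0$, and subject to boundary conditions) with the domain of the square root of the operator. Whether the same is true for complex coefficients is the square root problem of Kato \cite{Kato}. There can be no abstract proof, since McIntosh \cite{Mc72} found a sectorial form for which the statement fails.

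For $w=1$, $q=0$ and $p$ bounded with $\re p\ge c>0$, the problem was solved by Coifman, McIntosh and Meyer \cite{CMM}, together with that of the Cauchy integral on Lipschitz curves. Kenig and Meyer \cite{KM} allowed $w$ to be of the same kind as $p$. Intervals and boundary conditions are treated in \cite{AT,AMN}, uniformly locally integrable potentials in \cite{GHN}, and higher dimensions in \cite{AHLMT,AKM}. For degenerate coefficients, Cruz-Uribe and Rios \cite{CR} assume that $|p|$ is comparable with $w$ and is a Muckenhoupt $A_2$ weight. The most general result on $p$ and $w$ known to us is that of Brocchi and Ros\'en \cite{BR}, in which $q=0$ and $|pw|^{1/2}$ is an $A_2$ weight in the Liouville variable. Some condition of this kind is natural to the methods used, which rely on a doubling measure and a Poincar\'e inequality. Nothing of the sort is assumed in \cite{BMEP}.

This paper has two aims. The first is to remove all such conditions. We show in Theorem \ref{main} that if $p,q,w$ take their values in
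\[
\Sigma_\vartheta:=\{\zeta\neq 0:|\arg\zeta|\le\vartheta\}\cup\{0\},\qquad \vartheta<\pi/2,
\]
and $1/p,q,w$ are locally integrable, then the square root of the operator $\tilde M$ generated by $M$ has the same domain as the form, and
\begin{equation}\label{1.3}
\int_a^b|\tilde M^{1/2}y|^2|w|\,dx\;\asymp\;\int_a^b\bigl(|p||y'|^2+|q||y|^2\bigr)dx .
\end{equation}
Here $A\asymp B$ means that $C^{-1}B\le A\le CB$, and $C$ depends only on $\vartheta$. After a translation and a rotation this covers every equation in \cite{BMEP} for which $Q$ contains no straight line. It also gives a two-sided relation between the $m$-function and the norms of the Weyl solutions.

The second aim is a theorem which is not confined to one dimension. Let $A$ be an operator whose sectorial form is comparable with a Dirichlet form, and let $\rho$ be a bounded function with $\re\rho\ge\delta>0$. We prove in Theorem \ref{calc} that $\rho^{-1}A$ has a bounded holomorphic functional calculus, which is the substitute for the spectral theorem in this setting. This was known for the Laplacian in $\mathbb R^n$ \cite{MN}, under Gaussian heat kernel bounds \cite{DO}, and for uniformly elliptic operators in $\mathbb R^n$ \cite{AKM}. Here there is no geometric hypothesis at all. The theorem is needed for \eqref{1.3} even when $w>0$, because the quasi-derivative $py'$ satisfies an equation in which $1/p$ is the weight.

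Several ideas are borrowed. Quotients of averages, such as \eqref{2.4} below, come from the $T(b)$ theorem \cite{CJS,Semmes}. The use of a convex function to prove a Carleson estimate is the Bellman method \cite{NT}, which was applied to general symmetric semigroups in \cite{CD}. The passage to $py'$ is the duality of strings \cite{KK}, and reductions of the square root problem to multiplicative perturbations appear in \cite{AMN}. The potential is handled by an estimate of Agmon type in the metric given by the diagonal of a Green's function, as in \cite{DH}.

\section{The quadratic estimate}

Let $(\Omega,\nu)$ be a $\sigma$-finite measure space, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the complex space $L^2(\nu)$. Let $H\ge0$ be a self-adjoint operator such that, for each $\tau>0$,
\[
0\le u\le1\quad\Longrightarrow\quad 0\le(1+\tau H)^{-1}u\le1 .
\]
Put $\F=D(H^{1/2})$ and $\E(u)=\|H^{1/2}u\|^2$. Thus $\E$ is a {\it Dirichlet form}: a densely defined, closed, real, non-negative form which is not increased when a real function $u$ is replaced by $\min(\max(u,0),1)$; see \cite[Chapter I]{BH}.

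Fix $\delta\in(0,1]$ and a measurable function $\rho$ with
\begin{equation}\label{2.1}
|\rho|\le1,\qquad \re\rho\ge\delta .
\end{equation}
In this section $c$ and $C$ denote positive constants which depend only on $\delta$. For $n\in\mathbb Z$ set
\[
\tau_n=4^n,\qquad N_n(u)^2=\|u\|^2+\tau_n\E(u).
\]
We look for approximations $g_n\in\F$ to a given $f$, and numbers $c_n\ge0$, such that
\begin{equation}\label{2.2}
\|g_n\|\le\delta^{-1}\|f\|,\qquad \tau_n\E(g_n)\le c_n^2,\qquad \sum_nc_n^2\le C\|f\|^2,
\end{equation}
\begin{equation}\label{2.3}
|(\rho(f-g_n),\phi)|\le c_nN_n(\phi)\qquad(\phi\in\F).
\end{equation}

We begin with a {\it finite network}. By this we mean a finite set $\Omega$ with masses $\nu(x)>0$, an additional point $\partial$, and numbers $k(x,y)=k(y,x)\ge0$ for $x,y\in\Omega\cup\{\partial\}$. For functions on $\Omega\cup\{\partial\}$ write $\Delta u=u(x)-u(y)$ and
\[
(Hu)(x)=\frac1{\nu(x)}\sum_yk\,\Delta u\quad(x\in\Omega),\qquad
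\E[u,v]=\frac12\sum_{x,y}k\,\Delta u\,\Delta v,\qquad \E(u)=\E[u,\bar u].
\]
Elements of $L^2(\nu)$ are given the value $0$ at $\partial$. If $v(\partial)=0$ then $\E[u,v]=\sum_\Omega\nu\,v\,Hu$.

\begin{lemma}\label{finite}
On a finite network there exist, for every $f$, sequences $g_n$ and $c_n$ satisfying \eqref{2.2} and \eqref{2.3}.
\end{lemma}

\pf The product $P_n=\prod_{j\le n}(1+\tau_jH)^{-1}$ of matrices on $L^2(\nu)$ converges, and $P_n\to I$ as $n\to-\infty$. Define
\begin{equation}\label{2.4}
F_n=P_n(\rho f),\qquad B_n=1+P_n(\rho-1),\qquad g_n=F_n/B_n,
\end{equation}
so that $F_n(\partial)=g_n(\partial)=0$ and $B_n(\partial)=1$. The matrix $P_n$ has non-negative entries and row sums at most $1$. Hence each value of $B_n$ is a convex combination of $1$ and values of $\rho$, and
\[
|B_n|\le1,\qquad \re B_n\ge\delta,\qquad \|g_n\|\le\delta^{-1}\|f\| .
\]
The pair $X_n=(F_n,B_n)$ satisfies
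\begin{equation}\label{2.5}
X_{n-1}-X_n=\tau_nHX_n\quad\mbox{on }\Omega .
\end{equation}
For $u\in L^2(\nu)$ put
\[
[u]_n^2=\sum_{x,y}k(x,y)\,|u(x)|^2\,|\Delta B_n|^2 .
\]

{\it Step 1.} We claim that the numbers
\[
a_n^2:=\|g_n-g_{n-1}\|^2+\tau_n\bigl(\E(F_n)+\E(g_n)+[g_n]_n^2\bigr)
\]
satisfy
\begin{equation}\label{2.6}
\sum_na_n^2\le C\|f\|^2 .
\end{equation}
For $X=(F,B)$ with $|B|\le1$ and $\re B\ge\delta$, let $t=2-|B|^2$, $g=F/B$ and $\Phi(X)=|F|^2/t$. If $X'$ is a second such point, direct calculation gives
\begin{align*}
D(X',X)&:=\Phi(X')-\Phi(X)-\nabla\Phi(X)\cdot(X'-X)\\
&\phantom{:}=t'\Bigl|\frac{F'}{t'}-\frac Ft\Bigr|^2+\frac{|F|^2}{t^2}|B'-B|^2,
\end{align*}
the gradient being taken in the four real variables. Now $1\le t,t'\le2$, $|t'-t|\le2|B'-B|$, and $B'(g'-g)=F'-F-g(B'-B)$. Therefore
\begin{equation}\label{2.7}
D(X',X)\ge c\,\bigl(|F'-F|^2+|g'-g|^2+|g|^2|B'-B|^2\bigr).
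\end{equation}
By \eqref{2.5}, for $x\in\Omega$,
\begin{align*}
&\nu(x)\bigl[\Phi(X_{n-1}(x))-\Phi(X_n(x))\bigr]\\
&\quad=\nu(x)D(X_{n-1}(x),X_n(x))+\tau_n\sum_yk(x,y)\,\nabla\Phi(X_n(x))\cdot\Delta X_n,
\end{align*}
and
\[
\nabla\Phi(X_n(x))\cdot\Delta X_n=D(X_n(y),X_n(x))+\Phi(X_n(x))-\Phi(X_n(y)).
\]
Sum over $x\in\Omega$. The differences $\Phi(X_n(x))-\Phi(X_n(y))$ cancel in pairs for $y\in\Omega$, and are non-negative for $y=\partial$. So \eqref{2.7} yields
\[
\sum_\Omega\nu\,\Phi(X_{n-1})-\sum_\Omega\nu\,\Phi(X_n)\ge c\,a_n^2 .
\]
Since $\Phi\ge0$ and $\Phi(\rho f,\rho)\le|f|^2$, summation over $n$ gives \eqref{2.6}.

{\it Step 2.} Next,
\begin{equation}\label{2.8}
\tau_n[u]_n^2\le8N_n(u)^2\qquad(u\in L^2(\nu)).
\end{equation}
Indeed, the identity $|\Delta B_n|^2=2\re\bigl(\overline{B_n(x)}\,\Delta B_n\bigr)-\Delta(|B_n|^2)$ gives
\[
[u]_n^2=2\re\sum_\Omega\nu|u|^2\,\overline{B_n}\,HB_n-\E\bigl[|B_n|^2,|u|^2\bigr].
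\]
By \eqref{2.5}, $|HB_n|\le2/\tau_n$, so the first term is at most $4\|u\|^2/\tau_n$. The modulus of the second is at most
\[
2\sum_{x,y}k\,|u(x)|\,|\Delta B_n|\,|\Delta u|\le2[u]_n(2\E(u))^{1/2}\le\tfrac12[u]_n^2+4\E(u),
\]
and \eqref{2.8} follows.

{\it Step 3.} From \eqref{2.4} and \eqref{2.5},
\[
\rho(f-g_n)=(\rho f-F_n)-g_n(\rho-B_n)=\sum_{j\le n}\tau_j\,(HF_j-g_nHB_j).
\]
Pair this with $\phi$, and use $\Delta(g_n\bar\phi)=g_n(x)\Delta\bar\phi+\bar\phi(y)\Delta g_n$. We obtain
\begin{align}
|(\rho(f-g_n),\phi)|&\le\sum_{j\le n}\tau_j\bigl|\E[F_j,\bar\phi]-\E[B_j,g_n\bar\phi]\bigr|\nonumber\\
&\le\sum_{j\le n}\tau_j\Bigl\{\bigl(\E(F_j)^{1/2}+[g_n]_j\bigr)\E(\phi)^{1/2}+[\phi]_j\,\E(g_n)^{1/2}\Bigr\}.\label{2.9}
\end{align}
For $j\le n$ we have
\[
(\tau_j\E(F_j))^{1/2}\le a_j,\qquad (\tau_j\E(g_n))^{1/2}\le2^{j-n}a_n,\qquad (\tau_j\E(\phi))^{1/2}\le2^{j-n}N_n(\phi).
\]
Also, by \eqref{2.8}, $\tau_j^{1/2}[\phi]_j\le CN_n(\phi)$ and
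\[
\tau_j^{1/2}[g_n]_j\le\tau_j^{1/2}[g_j]_j+CN_j(g_n-g_j)\le C\sum_{i=j}^na_i .
\]
Hence the right-hand side of \eqref{2.9} is at most
\[
CN_n(\phi)\sum_{j\le n}2^{j-n}\sum_{i=j}^na_i=2CN_n(\phi)\sum_{i\le n}2^{i-n}a_i .
\]
Take $c_n$ to be a sufficiently large constant multiple of $\sum_{i\le n}2^{i-n}a_i$. Then \eqref{2.3} holds, and \eqref{2.2} follows from \eqref{2.6} and Young's inequality for convolutions. \qed

\begin{lemma}\label{general}
For any Dirichlet form and any simple function $f\in L^2(\nu)$ there exist $g_n$ and $c_n$ satisfying \eqref{2.2} and \eqref{2.3}.
\end{lemma}

\pf For $\epsilon>0$ let $P=(1+\epsilon H)^{-1}$ and $\E_\epsilon(u)=\epsilon^{-1}(u-Pu,u)$. These forms are bounded. As $\epsilon\downarrow0$ they increase to $\E$ on $\F$ and to $\infty$ elsewhere.

Let $\pi$ be a finite family of disjoint sets of finite positive measure whose indicator functions span a space $L_\pi$ containing $f$. On $L_\pi$ the form $\E_\epsilon$ is that of the network with vertex set $\pi$, masses $\nu(S)$, and
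\[
k(S,S')=\epsilon^{-1}(P1_{S'},1_S)\ge0,\qquad
k(S,\partial)=\epsilon^{-1}\nu(S)-\sum_{S'\in\pi}k(S,S')\ge0 .
\]
Replacing $\rho$ by its means over the sets of $\pi$ preserves \eqref{2.1}, and does not change $(\rho u,\phi)$ for $u,\phi\in L_\pi$. Thus Lemma \ref{finite} provides $g_n\in L_\pi$ and $c_n$ which satisfy \eqref{2.2}, and \eqref{2.3} for $\phi\in L_\pi$, with $\E_\epsilon$ in place of $\E$.

The spaces $L_\pi$ are directed by inclusion. Pass to a subnet along which every $g_n$ converges weakly and every $c_n$ converges. By weak lower semi-continuity the limits satisfy \eqref{2.2} for $\E_\epsilon$. They satisfy \eqref{2.3} for all simple $\phi$, and hence for all $\phi\in L^2(\nu)$.

Now take limits in the same way as $\epsilon\downarrow0$. The inequality \eqref{2.3} survives because $\E_\epsilon\le\E$. By monotonicity the new limits satisfy $\tau_n\E_{\epsilon'}(g_n)\le c_n^2$ for every $\epsilon'>0$, so that $g_n\in\F$ and \eqref{2.2} holds. \qed

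A closed, densely defined operator $T$ is {\it of type} $\omega<\pi$ if, for each $\omega'\in(\omega,\pi)$, the operator $\lambda(T-\lambda)^{-1}$ exists and is uniformly bounded for $\lambda\notin\Sigma_{\omega'}$. We use the following theorem of McIntosh \cite{Mc86}; see also \cite[Chapter 7]{Haase}. Let $T$ be an injective operator of type $\omega$ in a Hilbert space, and suppose that
\begin{equation}\label{2.10}
\int_0^\infty\|\tau T(1+\tau T)^{-2}f\|^2\,\frac{d\tau}\tau\le C_0\|f\|^2
\end{equation}
for all $f$, and likewise for $T^*$. Then, for each $\omega'\in(\omega,\pi)$ and each bounded holomorphic function $\varphi$ on the interior of $\Sigma_{\omega'}$,
\begin{equation}\label{2.11}
\|\varphi(T)\|\le C_{\omega'}\sup|\varphi| ,
\end{equation}
and moreover
\begin{equation}\label{2.12}
\int_0^\infty\|T^{1/2}(T+s)^{-1}f\|^2\,ds\asymp\|f\|^2 .
\end{equation}
The constants depend only on $C_0$, the angles and the resolvent bounds.

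Let $\ft$ be a sesquilinear form on $\F$ with
\begin{equation}\label{2.13}
|\ft(u,v)|\le\E(u)^{1/2}\E(v)^{1/2},\qquad \re\ft(u,u)\ge\delta\,\E(u),
\end{equation}
and let $A$ be the associated m-sectorial operator. Put $T=\rho^{-1}A$; that is, $Tu=f$ if and only if $u\in\F$ and $\ft(u,\phi)=(\rho f,\phi)$ for all $\phi\in\F$. The numbers $\ft(u,u)$ lie in a sector $\Sigma_{\omega_1}$ and the values of $\rho$ in a sector $\Sigma_{\omega_2}$, where $\omega_1,\omega_2\le\arccos\delta$.

\begin{theorem}\label{calc}
The operator $T$ is of type $\omega=\omega_1+\omega_2$, and
\begin{equation}\label{2.14}
\int_0^\infty\E\bigl((1+\tau T)^{-1}f\bigr)\,d\tau\le C\|f\|^2\qquad(f\in L^2(\nu)).
\end{equation}
If $\E(u)>0$ for all non-zero $u\in\F$, then \eqref{2.11} and \eqref{2.12} hold. The constants depend only on $\delta$ and, in \eqref{2.11}, on $\omega'-\omega$.
\end{theorem}

\pf If $\lambda\notin\Sigma_{\omega'}$, the sectors $\Sigma_{\omega_1}$ and $-\lambda\Sigma_{\omega_2}$ lie in a common sector of opening at most $\max(2\omega_1,2\omega_2,\pi-\omega'+\omega)<\pi$. The Lax--Milgram lemma, applied to $\ft(u,\phi)-\lambda(\rho u,\phi)$, shows that $T$ is of type $\omega$.

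By Fatou's lemma it is enough to prove \eqref{2.14} for simple $f$. Take $g_n$ and $c_n$ from Lemma \ref{general}. For $\tau_n\le\tau\le\tau_{n+1}$ let $v=(1+\tau T)^{-1}f$ and $\phi=v-g_n$. Then
\[
(\rho\phi,\phi)+\tau\,\ft(\phi,\phi)=(\rho(f-g_n),\phi)-\tau\,\ft(g_n,\phi).
\]
On taking real parts we get $N_n(\phi)\le Cc_n$, and so $\tau\E(v)\le Cc_n^2$. Integration with respect to $d\tau/\tau$ and summation over $n$ give \eqref{2.14}.

For $u\in\F$ the function $e=u-(1+\tau T)^{-1}u$ satisfies $(\rho e,e)+\tau\ft(e,e)=\tau\ft(u,e)$, whence
\begin{equation}\label{2.15}
\|e\|^2+\tau\E(e)\le C\tau\E(u).
\end{equation}
With $u=(1+\tau T)^{-1}f$ we have $e=\tau T(1+\tau T)^{-2}f$, so \eqref{2.10} follows from \eqref{2.14}. The adjoint $T^*=\bar\rho\,(\bar\rho^{-1}A^*)\,\bar\rho^{-1}$ is similar to an operator of the same kind as $T$, and therefore satisfies \eqref{2.10} too. Under the last hypothesis $T$ is injective, and McIntosh's theorem applies. \qed

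\begin{rem}\label{dense}\rm
By \eqref{2.15}, $(1+\tau T)^{-1}u\to u$ weakly in $\F$ as $\tau\to0$. Hence $D(T)$ is dense in $\F$.
\end{rem}

\section{The regular problem}

For the rest of the paper we assume that
\begin{itemize}
\item[(i)] $p\ne0$ and $w\neq0$ a.e., and $1/p,\,q,\,w\in L^1_{loc}(a,b)$, where $-\infty\le a<b\le\infty$;
\item[(ii)] the values of $p$, $q$ and $w$ lie in $\Sigma_\vartheta$, where $\vartheta<\pi/2$.
\end{itemize}
Constants now depend only on $\vartheta$. The norm of $L^2(a,b;|w|dx)$ is denoted by $\|\cdot\|$, and
\begin{equation}\label{3.1}
\ft(y,\phi)=\int_a^b(py'\bar\phi'+qy\bar\phi)\,dx,\qquad
\E(y)=\int_a^b(|p||y'|^2+|q||y|^2)\,dx .
\end{equation}

In this section both end-points are regular, that is, they are finite and $1/p,q,w\in L^1(a,b)$, and we impose Dirichlet conditions. The change of variable $x\mapsto\int_a^x|p|^{-1}$ replaces $(p,q,w)$ by $(p/|p|,\,q|p|,\,w|p|)$ and preserves $\ft$, $\E$ and $\|\cdot\|$. We may therefore suppose that $|p|=1$, so that the form domain is $H_0^1(a,b)$. We first dispose of the case $q=0$.

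\begin{lemma}\label{string}
Let $f\in L^2(a,b;dx)$, and for $s>0$ let $z_s\in H_0^1(a,b)$ be the solution of
\[
\int_a^b(pz_s'\bar\phi'+swz_s\bar\phi)\,dx=\int_a^bf\bar\phi'\,dx\qquad(\phi\in H^1_0(a,b)).
\]
Then
\[
\int_0^\infty\|z_s\|^2ds\le C\int_a^b|f|^2dx .
\]
\end{lemma}

\pf On $L^2(a,b;dx)$ consider the forms
\[
\E_*(v)=\int_a^b\frac{|v'|^2}{|w|}\,dx,\qquad \ft_*(v,\chi)=\int_a^b\frac{v'\bar\chi'}{w}\,dx,
\]
defined on the absolutely continuous functions with $\E_*(v)<\infty$. Since $w\in L^1$, the form $\E_*$ is closed. Its domain contains the $C^1$ functions of $\int_a^x|w|$, and so is dense. Thus $\E_*$ is a Dirichlet form, and \eqref{2.1} and \eqref{2.13} hold with $\rho=1/p$ and $\delta=\cos\vartheta$. Let $T_*$ be the corresponding operator.

The function $v=f-pz_s'$ is absolutely continuous, with $v'=-swz_s$. As $z_s$ vanishes at both end-points, every $\chi$ in the domain of $\E_*$ satisfies
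\[
\int_a^b\rho(f-v)\bar\chi\,dx=\int_a^bz_s'\bar\chi\,dx=-\int_a^bz_s\bar\chi'\,dx=s^{-1}\ft_*(v,\chi).
\]
Hence $v=(1+s^{-1}T_*)^{-1}f$. Also $\E_*(v)=s^2\|z_s\|^2$. The lemma is now \eqref{2.14} with $\tau=1/s$. \qed

The potential will be treated as a perturbation on intervals whose length is supplied by the next lemma.

\begin{lemma}\label{hardy}
There is a function $d$ on $(a,b)$ with $0<d(x)\le\min(x-a,b-x)$ and $|d'|\le1$ such that
\begin{equation}\label{3.2}
\int_a^b\frac{|\phi|^2}{d^2}\,dx\le16\,\E(\phi)\quad(\phi\in H_0^1(a,b)),\qquad
\int_{|t-x|<d(x)/2}|q(t)|\,dt\le\frac6{d(x)} .
\end{equation}
\end{lemma}

\pf Let $u_-$ and $u_+$ be solutions of $u''=|q|u$, positive in $(a,b)$, with $u_-(a)=u_+(b)=0$. Put $\mu_-=u_-'/u_-$ and $\mu_+=-u_+'/u_+$. Then
\[
\mu_-'=|q|-\mu_-^2,\qquad \mu_+'=\mu_+^2-|q|,
\]
and by convexity $\mu_-\ge1/(x-a)$ and $\mu_+\ge1/(b-x)$. The function $d=1/(\mu_-+\mu_+)$ therefore has the stated upper bound, and $d'=(\mu_--\mu_+)d$ lies in $[-1,1]$.

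For $\phi$ of compact support, integration by parts gives $\int|\phi'\pm\mu_\pm\phi|^2dx=\E(\phi)$. Hence $\int\mu_\pm^2|\phi|^2dx\le4\E(\phi)$, and the first inequality in \eqref{3.2} follows by density. For $|t-x|<d(x)/2$ we have $0<\mu_-(t)\le1/d(t)\le2/d(x)$. The second inequality follows on integrating $|q|=\mu_-'+\mu_-^2$. \qed

\begin{theorem}\label{regular}
Let $y\in H_0^1(a,b)$, and for $s>0$ let $z_s\in H_0^1(a,b)$ be the solution of
\begin{equation}\label{3.3}
\ft(z_s,\phi)+s\int_a^bwz_s\bar\phi\,dx=\ft(y,\phi)
\end{equation}
for all $\phi\in H^1_0(a,b)$. Then
\begin{equation}\label{3.4}
\int_0^\infty\|z_s\|^2ds\le C\,\E(y).
\end{equation}
\end{theorem}

\pf Let $\epsilon=(\cos\vartheta)/24$, and for $x\in(a,b)$ put
\[
W_x(t)=\exp\Bigl(-\epsilon\Bigl|\int_x^t\frac{d\xi}{d(\xi)}\Bigr|\Bigr),\qquad
\Theta(x)=\int_a^bW_x^2\,(|y'|^2+|q||y|^2)\,dt .
\]
By Fubini's theorem,
\begin{equation}\label{3.5}
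\int_a^b\Theta(x)\,\frac{dx}{d(x)}\le\epsilon^{-1}\E(y).
\end{equation}
Fix $x$, and let $r=d(x)/2$, $I=(x-r,x+r)$ and $I_0=(x-r/4,x+r/4)$. We shall show that
\begin{equation}\label{3.6}
\int_0^\infty\!\!\int_{I_0}|z_s|^2|w|\,dt\,ds\le C\,\Theta(x).
\end{equation}
This suffices. Indeed, if $|x-t|<d(t)/9$ then $\frac89d(t)<d(x)<\frac{10}9d(t)$ and $t\in I_0$. So for each $t$ the set of $x$ with $t\in I_0$ has measure at least $1/5$ with respect to $dx/d(x)$, and \eqref{3.4} follows from \eqref{3.6} and \eqref{3.5}.

{\it Step 1: a bound which is uniform in $s$.} Write $z=z_s$, $u=W_xz$ and $\gamma=W_x'/W_x$, so that $|\gamma|\le\epsilon/d$. By \eqref{3.2}, both $u$ and $\phi=W_xu$ belong to $H_0^1(a,b)$, and $\int|\gamma u|^2dt\le16\epsilon^2\E(u)$. We have
\[
z'\bar\phi'=(u'-\gamma u)\overline{(u'+\gamma u)},\qquad z\bar\phi=|u|^2 .
\]
Since $\re w\ge0$, the real part of the left-hand side of \eqref{3.3} is at least
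\[
(\cos\vartheta-8\epsilon-16\epsilon^2)\,\E(u)\ge\tfrac12\cos\vartheta\;\E(u).
\]
The modulus of the right-hand side is at most $2\Theta(x)^{1/2}\E(u)^{1/2}$. Hence $\E(u)\le C\Theta(x)$. On $I$ we have $r\le d\le3r$ and $W_x\ge e^{-\epsilon}$. A further use of \eqref{3.2} therefore gives, for all $s>0$,
\begin{equation}\label{3.7}
\int_I\bigl(|z_s'|^2+|q||z_s|^2+r^{-2}|z_s|^2+|y'|^2+|q||y|^2\bigr)\,dt\le C\,\Theta(x).
\end{equation}

{\it Step 2: the local Green's function.} Let $G_s(t,\xi)=G_s(\xi,t)$ be the Green's function of $-(pu')'+swu$ on $I$ with Dirichlet conditions. Thus $G=G_s(t,\cdot)\in H_0^1(I)$ and
\begin{equation}\label{3.8}
\int_I(pG'\phi'+swG\phi)\,d\xi=\phi(t)\qquad(\phi\in H_0^1(I)).
\end{equation}
The solution in Lemma \ref{string} for the interval $I$ is $t\mapsto\int_If(\xi)\,\partial_\xi G_s(t,\xi)\,d\xi$. When $f$ is the indicator function of $(x-r,\xi)$, that solution is $G_s(\cdot,\xi)$. Hence
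\begin{equation}\label{3.9}
\int_0^\infty\!\!\int_I|G_s(t,\xi)|^2|w(t)|\,dt\,ds\le Cr\qquad(\xi\in I).
\end{equation}
Let $t\in I_0$. In \eqref{3.8} take $\phi=\zeta^2\bar G$, where $\zeta$ is real, $\zeta=0$ on $I_0$, $\zeta=1$ for $|\xi-x|\ge r/2$, and $|\zeta'|\le4/r$. Real parts give
\begin{equation}\label{3.10}
\int_{r/2<|\xi-x|<r}|G'|^2d\xi\le Cr^{-2}\int_I|G|^2d\xi .
\end{equation}

{\it Step 3: proof of \eqref{3.6}.} Choose $\chi$ with $0\le\chi\le1$, $\chi=1$ for $|\xi-x|\le r/2$, $\chi=0$ for $|\xi-x|\ge3r/4$, and $|\chi'|\le4/r$. For $t\in I_0$, take $\phi=\chi z_s$ in \eqref{3.8} and $\bar\phi=\chi G$ in \eqref{3.3}, and subtract. This gives
\begin{align*}
z_s(t)={}&\int_Ip\chi y'\,G'\,d\xi+\int_Ip\chi'\bigl(z_sG'+(y'-z_s')G\bigr)\,d\xi\\
&+\int_Iq\chi(y-z_s)\,G\,d\xi\;=:\;A_1+A_2+A_3 .
\end{align*}
The term $A_1$ is the solution in Lemma \ref{string} for $f=p\chi y'$. By \eqref{3.7} its contribution to \eqref{3.6} is at most $C\Theta(x)$. For the other two terms, \eqref{3.7}, \eqref{3.10} and the Cauchy--Schwarz inequality give
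\[
|A_2|^2+|A_3|^2\le C\,\Theta(x)\int_I\bigl(r^{-2}+|q(\xi)|\bigr)|G_s(t,\xi)|^2d\xi .
\]
By \eqref{3.9} and \eqref{3.2} their contribution is at most
\[
C\,\Theta(x)\,r\int_I(r^{-2}+|q|)\,d\xi\le C\,\Theta(x).
\]
This proves \eqref{3.6}. \qed

\section{Square roots of the realisations of $M$}

We return to an arbitrary interval, and no longer assume that $|p|=1$. Let $\V_{\max}$ be the Hilbert space of locally absolutely continuous functions with $\E(y)+\|y\|^2<\infty$. To each end-point we assign either the {\it Friedrichs} condition or the {\it natural} condition. Let $\V_0$ consist of those $y\in\V_{\max}$ which vanish near every Friedrichs end-point, and let $\V$ be the closure of $\V_0$ in $\V_{\max}$.

At a regular end-point the Friedrichs condition is the Dirichlet condition. If $a$ is regular and carries the natural condition, we allow a term $h\,y(a)\overline{\phi(a)}$, with $h\in\Sigma_\vartheta$, to be added to $\ft$, and we then add $|h||y(a)|^2$ to $\E$. The resulting boundary condition is $(py')(a)=hy(a)$. The same is allowed at $b$.

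The form $\E$ with domain $\V$ is a Dirichlet form on $L^2(a,b;|w|dx)$, and \eqref{2.1} and \eqref{2.13} hold with $\rho=w/|w|$ and $\delta=\cos\vartheta$. We denote the operator $T$ of Section 2 by $\tilde M$. It acts as $M$, and is of type $2\vartheta$. For $y\in\V$, the solution $z_s\in\V$ of \eqref{3.3}, with $\phi$ ranging over $\V$, is
\begin{equation}\label{4.1}
z_s=\tilde M(\tilde M+s)^{-1}y .
\end{equation}

\begin{lemma}\label{limit}
The inequality \eqref{3.4} holds for every such realisation and all $y\in\V$.
\end{lemma}

\pf Suppose first that both end-points are regular. If $a$ carries the natural condition with $h\neq0$, attach the interval $[a-1,a]$, set $p=h$, $q=0$ and $w=\epsilon$ on it, and extend $y$ linearly so that $y(a-1)=0$. Do the same at $b$ if necessary. We obtain a Dirichlet problem with the same value of $\E(y)$, to which Theorem \ref{regular} applies for each $\epsilon>0$.

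By the Lax--Milgram lemma its solution depends continuously on $\epsilon\ge0$. For $\epsilon=0$ the solution is linear on the attached intervals, and its restriction to $[a,b]$ is $z_s$. Fatou's lemma now gives \eqref{3.4}. The case $h=0$ follows in the same way, since $z_s$ depends continuously on $h$.

In general it is enough to consider $y\in\V_0$. Exhaust $(a,b)$ by compact intervals $[a_n,b_n]$, leaving fixed any end-point which carries a term $h$, and impose conditions of the same kind at $a_n,b_n$ as at $a,b$. For large $n$ let $z_s^{(n)}$ be the solution on $[a_n,b_n]$ corresponding to the restriction of $y$, extended by zero towards the Friedrichs end-points. It satisfies \eqref{3.4}, and for fixed $s$ its $\V_{\max}$ norm over $[a_n,b_n]$ is bounded in $n$.

A subsequence thus converges, weakly in this norm on each compact subinterval, to some $z\in\V_{\max}$. In fact $z\in\V$. This is clear if both end-points are of the same kind. Otherwise let $\chi$ equal $1$ near the Friedrichs end-point and $0$ near the other, with $p\chi'$ bounded. Then $(1-\chi)z\in\V_0$, while $\chi z$ is a weak limit of the elements $\chi z_s^{(n)}$ of $\V_0$.

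The uniform bound allows us to pass to the limit in \eqref{3.3} for each $\phi\in\V_0$. Hence $z=z_s$, and the whole sequence converges. The lemma follows from Fatou's lemma. \qed

\begin{theorem}\label{main}
Under the hypotheses {\rm(i)} and {\rm(ii)}, $D(\tilde M^{1/2})=\V$ and
\begin{equation}\label{4.2}
\|\tilde M^{1/2}y\|^2\asymp\E(y)\qquad(y\in\V),
\end{equation}
with constants depending only on $\vartheta$. If $\tilde M$ is injective, then it has the bounded functional calculus \eqref{2.11} for every $\omega'\in(2\vartheta,\pi)$, and
\begin{equation}\label{4.3}
\int_0^\infty\|\tilde M(\tilde M+s)^{-1}y\|^2ds\asymp\E(y)\qquad(y\in\V).
\end{equation}
\end{theorem}

\pf Suppose first that $\tilde M$ is injective. Then $\E(y)>0$ for $y\ne0$, and Theorem \ref{calc} gives \eqref{2.11} and \eqref{2.12}. For $y\in D(\tilde M^{1/2})$, apply \eqref{2.12} to $f=\tilde M^{1/2}y$ to obtain
\begin{equation}\label{4.4}
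\int_0^\infty\|\tilde M(\tilde M+s)^{-1}y\|^2ds\asymp\|\tilde M^{1/2}y\|^2 .
\end{equation}
By \eqref{4.1} and Lemma \ref{limit}, it follows that
\begin{equation}\label{4.5}
\|\tilde M^{1/2}y\|^2\le C\,\E(y)
\end{equation}
for $y\in D(\tilde M)$. Now $D(\tilde M)$ is dense in $\V$ by Remark \ref{dense}, and $\tilde M^{1/2}$ is closed. So $\V\subset D(\tilde M^{1/2})$, and \eqref{4.5} holds on $\V$.

For the converse, note that the resolvent of $\tilde M$ is symmetric with respect to the bilinear form $\langle u,v\rangle=\int_a^buvw\,dx$. Hence so is $\tilde M^{1/2}$. If $y\in D(\tilde M)$ then $\bar y\in\V$, and \eqref{4.5} applied to $\bar y$ gives
\[
\cos\vartheta\;\E(y)\le|\ft(y,y)|=|\langle\tilde My,\bar y\rangle|
=|\langle\tilde M^{1/2}y,\tilde M^{1/2}\bar y\rangle|\le C\|\tilde M^{1/2}y\|\,\E(y)^{1/2}.
\]
Thus \eqref{4.2} holds on $D(\tilde M)$, which is a core for $\tilde M^{1/2}$. Since $\V$ is complete, $D(\tilde M^{1/2})=\V$ and \eqref{4.2} holds throughout. Then \eqref{4.3} follows from \eqref{4.4}.

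If $\tilde M$ is not injective, replace $q$ by $q+\epsilon w$, which preserves (i), (ii) and $\V$. The operator $(\tilde M+\epsilon)^{1/2}$ has the same domain as $\tilde M^{1/2}$, and converges to it strongly on that domain as $\epsilon\downarrow0$ \cite[Section 3.1]{Haase}. This gives \eqref{4.2}. \qed

We now apply the theorem in the setting of \cite{BMEP}. There $w>0$, the end-point $a$ is regular, and the boundary condition is
\begin{equation}\label{4.6}
y(a)\cos\alpha+(py')(a)\sin\alpha=0 .
\end{equation}
In Case I of \cite[Theorem 2.1]{BMEP}, not all solutions of \eqref{1.1} lie in $L^2(a,b;wdx)$. The operator $L$ defined there by $M$ then has as its domain all $y$ with $y$ and $py'$ locally absolutely continuous, $y,M[y]\in L^2(a,b;wdx)$, and \eqref{4.6}; it is quasi-m-accretive \cite[Theorems 4.4 and 4.5]{BMEP}. If the closed convex set $Q$ contains no straight line, then
\begin{equation}\label{4.7}
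e^{i\eta}(Q-K)\subset\Sigma_\vartheta
\end{equation}
for some $\eta$, $K$ and $\vartheta<\pi/2$.

\begin{cor}\label{sims}
Suppose that Case I and \eqref{4.7} hold, and that either $\sin2\alpha=0$ or $\re(e^{i\eta}\cot\alpha)<0$. Then the square roots of $e^{i\eta}(L-K)$ and of its adjoint have the same domain. It consists of the locally absolutely continuous functions which satisfy \eqref{1.2}, together with $y(a)=0$ if $\sin\alpha=0$.
\end{cor}

\pf Letting $r\to\infty$ and $r\to0$ in the definition of $Q$ shows that $e^{i\eta}p$ and $e^{i\eta}(q-Kw)$ take values in $\Sigma_\vartheta$. For these coefficients, \eqref{1.2} defines $\V_{\max}$. Take the natural condition at $b$. At $a$ take the Dirichlet condition if $\sin\alpha=0$, and otherwise take $h=-e^{i\eta}\cot\alpha$, enlarging $\vartheta$ if necessary.

The resulting operator $\tilde M$ is a restriction of $e^{i\eta}(L-K)$. Both have $-1$ in their resolvent sets, so they are equal. The adjoint is the realisation with the conjugate coefficients. Theorem \ref{main} applies to each. \qed

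For the next result let $a$ be regular, with the natural condition and $h=0$. For $s>0$ let $\psi_s\in\V$ be defined by
\[
\ft(\psi_s,\phi)+s\int_a^bw\psi_s\bar\phi\,dx=-\overline{\phi(a)}\qquad(\phi\in\V).
\]
This is the Weyl solution of \eqref{1.1} for $\lambda=-s$, normalised by $(p\psi_s')(a)=1$, and $m(-s)=\psi_s(a)$ is the $m$-function for $\alpha=\pi/2$. Differentiating $m$ produces the integral of $\psi_s^2w$, which for complex coefficients is subject to cancellation. Nevertheless $m$ controls the norms of the Weyl solutions.

\begin{cor}\label{weyl}
For every $\sigma>0$,
\[
\int_\sigma^\infty\!\!\int_a^b|\psi_s|^2|w|\,dx\,ds\asymp|m(-\sigma)| ,
\]
with constants depending only on $\vartheta$.
\end{cor}

\pf Replace $q$ by $q+\sigma w$ and take $y=\psi_\sigma$. Then the solution of \eqref{3.3} is $z_s=\psi_{\sigma+s}$, and $\E(y)\asymp|\ft(y,y)|=|m(-\sigma)|$. Apply \eqref{4.3}. \qed

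The uniformity of the constants also yields Lipschitz dependence of the square root on the coefficients.

\begin{cor}
Let $0<\epsilon<\frac12\cos\vartheta$, and suppose that
\[
|p_1-p|\le\epsilon|p|,\qquad |q_1-q|\le\epsilon|q|,\qquad |w_1-w|\le\epsilon|w| .
\]
If $\tilde M_1$ is the realisation with coefficients $p_1,q_1,w_1$ and the same boundary conditions, then
\[
\|\tilde M_1^{1/2}y-\tilde M^{1/2}y\|\le C\epsilon\,\E(y)^{1/2}\qquad(y\in\V).
\]
\end{cor}

\pf For complex $\zeta$ with $|\zeta|<\frac12\cos\vartheta$, let $\tilde M(\zeta)$ have the coefficient $p+\zeta(p_1-p)/\epsilon$, and similarly for $q$ and $w$. These coefficients lie in a fixed sector of half-angle less than $\pi/2$ and define the same space $\V$. So $\|\tilde M(\zeta)^{1/2}y\|\le C\E(y)^{1/2}$ by Theorem \ref{main}.

The functions $\zeta\mapsto\tilde M(\zeta)^{1/2}(1+\tilde M(\zeta)/n)^{-1}y$ are holomorphic, being given by norm-convergent integrals of resolvents. They are uniformly bounded, and tend to $\tilde M(\zeta)^{1/2}y$ as $n\to\infty$. The limit is therefore holomorphic, and the Schwarz lemma completes the proof. \qed

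\section{Examples}

\subsection{Degenerate coefficients}

Take the family considered in \cite[Section 5.2]{BMEP},
\[
p=p_1x^{a_1}+ip_2x^{a_2},\qquad q=q_1x^{b_1}+iq_2x^{b_2},\qquad w=x^\omega\qquad(1\le x<\infty),
\]
with $p_j,q_j>0$ and natural boundary conditions. After rotation through $-\pi/4$, Theorem \ref{main} applies for all real values of the five exponents. The square root has the domain
\[
\Bigl\{y:\int_1^\infty\bigl(x^{\max(a_1,a_2)}|y'|^2+x^{\max(b_1,b_2,\omega)}|y|^2\bigr)dx<\infty\Bigr\}.
\]

Neither smoothness nor power-like behaviour plays any part in this. For instance, let
\[
M[y]=-e^{x^2}\bigl(e^{i\theta(x)}e^{-x^2}y'\bigr)'\qquad(x\in\mathbb R),
\]
where $\theta$ is any real measurable function with $|\theta|\le\vartheta$. The weight $e^{-x^2}$ is not doubling, even uniformly on intervals of length at most one. Yet $\|\tilde M^{1/2}y\|^2\asymp\int|y'|^2e^{-x^2}dx$.

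\subsection{Partial differential operators}

Let $\Omega$ be any open subset of $\mathbb R^n$, and let $S(x)$ be a real positive definite matrix with $S$ and $S^{-1}$ locally integrable. Suppose that the complex matrix $P(x)$ satisfies
\[
|P\xi\cdot\bar\xi_1|\le(S\xi\cdot\bar\xi)^{1/2}(S\xi_1\cdot\bar\xi_1)^{1/2},\qquad
\re(P\xi\cdot\bar\xi)\ge\delta\,S\xi\cdot\bar\xi\qquad(\xi,\xi_1\in\mathbb C^n).
\]
Let $q$ and $w$ take values in $\Sigma_\vartheta$, with $q$, $w$ and $1/w$ locally integrable. The form $\int(S\nabla u\cdot\nabla\bar u+|q||u|^2)\,dx$ is a Dirichlet form on $L^2(\Omega;|w|dx)$, both on its maximal domain and on the closure of $C_0^\infty(\Omega)$. By Theorem \ref{calc}, the corresponding realisations of
\[
w^{-1}\bigl[-\operatorname{div}(P\nabla u)+qu\bigr]
\]
have a bounded holomorphic functional calculus whenever they are injective. The bound is independent of $n$, $\Omega$, $S$, $|q|$ and $|w|$.

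\subsection{Limitations}

The conclusion of Corollary \ref{sims} can fail when $Q$ contains a line. For $p=w=1$ and $q=-x$ on $[0,\infty)$ we have $Q=\mathbb R$ and $\eta=\pm\pi/2$, so that \eqref{1.2} says only that $y\in L^2(0,\infty)$. But for real $\alpha$ the operator $L$ is self-adjoint and unbounded, and the domain of the square root imposes further conditions.

Finally, \eqref{4.2}, unlike Theorem \ref{calc}, does not extend to all Dirichlet forms with a uniform constant; compare \cite{MvN}. Let $\nu$ be the centred Gaussian measure on $\mathbb R^n$ with covariance matrix $S$, let $\rho=1$, and let $\ft(u,v)=\int P\nabla u\cdot\nabla\bar v\,d\nu$ with $P$ constant. The linear functions $\xi\cdot x$ form an invariant subspace, on which the squared norm is $S\xi\cdot\bar\xi$ and the form is $P\xi\cdot\bar\xi$. In a suitable basis, every coercive form on a finite-dimensional space arises in this way. A bound independent of $n$ would thus give \eqref{3.4} for all sectorial forms, by finite-dimensional approximation, and this would contradict \cite{Mc72}.

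\end{document}
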